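# The rate of adaptation up to a vanishing error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Moran model of Yu, Etheridge and Cuthbertson for an asexual population of size $N$, with fixed selection coefficient $s$ and fixed rates of beneficial and deleterious mutation. We determine its stationary rate of adaptation up to an additive error $O(1/\log\log N)$. The rate solves an explicit equation that contains the first zero of the Airy function and does not contain the rate of deleterious mutation. In particular, it is asymptotic to $2s\log N/(\log\log N)^2$. We also prove an explicit upper bound that holds for every $N$.

## 1. Background and introduction

In an asexual population, beneficial mutations on different lineages compete, and most of them are lost. The mean fitness of a large population therefore grows much more slowly than the supply of mutations would suggest. The distribution of fitness moves as a wave, and the speed of this wave is called the rate of adaptation.

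Yu, Etheridge and Cuthbertson (2010) introduced a Moran model for this situation. Each of $N$ individuals mutates at rate $\mu$, a proportion $q>0$ of the mutations are beneficial, and the selection coefficient is $s$. All three parameters stay fixed as $N\to\infty$. They showed that the stationary rate of adaptation $v_N$ is at least $\log^{1-\delta}N$ for every $\delta>0$ and all large $N$. Their nonrigorous consistency condition leads to the value $2s\log N/(\log\log N)^2$; see the discussion in Kelly (2013).

The closest rigorous results are due to Kelly. For a population that starts with equal fitnesses, Kelly (2013) bounded the expected mean fitness at times $t\ge\log\log N$ by $Ct\log N/(\log\log N)^2$. Kelly (2015) proved a lower bound of the same order for the maximal fitness, with high probability on a fixed time interval. These results do not identify the constant, and the second does not concern the stationary rate. Sharp asymptotics have been proved in related models whose mutation rate tends to zero, by Durrett and Mayberry (2011) and by Schweinsberg (2017). The latter confirms predictions of Desai and Fisher (2007). Neither covers fixed parameters.

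The nonrigorous theory goes further. Building on Rouzine, Wakeley and Coffin (2003), Rouzine, Brunet and Wilke (2008) predicted that $\log N$ equals the first term of (1.1) below, plus a correction of order $\log v$. Cohen, Kessler and Levine (2005) found the first zero of the Airy function in the speed of a deterministic wave with a cutoff. Fisher (2013) observed that at high speeds an Airy region near the front should correct the relation between $N$ and the speed. Roberts and Schweinsberg (2021) used Airy weights rigorously for a branching Brownian motion whose growth rate is linear in position. In their model the population size is not fixed and the speed is a parameter.

Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and put

$$
F(v)=\frac{v}{2s}\left[\Big(\log\frac{v}{q\mu}-1\Big)^2+1\right]+a\Big(\frac{v}{2s}\Big)^{1/3}\log\frac{v}{q\mu}. \tag{1.1}
$$

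Let $V_N$ be the largest solution of $F(V_N)=\log N$. Our main result, Theorem 4.7, is

$$
v_N=V_N+O\Big(\frac1{\log\log N}\Big).
$$

This gives the constant $2s$ and confirms the leading term of the formula of Rouzine, Brunet and Wilke. It also shows that their formula needs the second term of (1.1), which lowers the speed by

$$
(2sa+o(1))\,\frac{(\log N)^{1/3}}{(\log\log N)^{5/3}}.
$$

Finally, at a fixed rate $q\mu$ of beneficial mutation, deleterious mutations change the speed by an amount that tends to zero.

The main difficulty is that the growth rate of every individual depends on the random mean fitness. We avoid estimating the mean by working with ratios of two sums over the population, from whose drift it cancels. We then show that the front is very unlikely to cross a straight line from below if the line is slightly too steep, or from above if it is slightly too shallow. No information about the shape of the wave is needed.

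Section 2 defines the model, and Section 3 explains (1.1) nonrigorously. Section 4 proves the theorem from three lemmas, which are established in Section 5.

## 2. The Moran model and its generator

Fix $s>0$, $\mu>0$ and $q\in(0,1]$, and write $b=q\mu$ and $d=(1-q)\mu$. For $N\ge2$, the fitness types $X(t)=(X_1(t),\dots,X_N(t))\in\mathbb Z^N$ evolve by three mechanisms.

1. *Mutation:* each $X_i$ increases by one at rate $b$ and decreases by one at rate $d$.
2. *Selection:* for each ordered pair $(i,j)$, the type $X_j$ is replaced by $X_i$ at rate $s(X_i-X_j)^+/N$.
3. *Resampling:* for each ordered pair $(i,j)$, the type $X_j$ is replaced by $X_i$ at rate $1/N$.

Mutation and resampling are driven by independent Poisson clocks. We write $m$, $c_2$ and $M$ for the mean, the variance and the maximum of the $N$ types.

By Proposition 4.1 and equation (12) of Yu, Etheridge and Cuthbertson (2010), the process centred at its mean converges to a unique stationary law $\pi$, and

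$$
\mathbb E^\pi[m(t)-m(0)]=v_Nt,\qquad v_N=b-d+s\,\mathbb E^\pi[c_2]. \tag{2.1}
$$

Here $\mathbb P^\pi$ means that the centred initial configuration has law $\pi$ and, say, $M(0)=0$.

The width $M-\min_iX_i$ has all moments under $\pi$. Indeed, in any unit time interval the following event has a positive probability that does not depend on the past: no mutation occurs, a designated fittest individual replaces every other one by resampling, and no other resampling occurs. This event reduces the width to zero. The width increases only at mutations, and by at most one, so its stationary law has exponential tails. In particular $M-m$ is integrable, and stationarity gives

$$
\mathbb E^\pi[M(t)-M(0)]=v_Nt. \tag{2.2}
$$

We measure types from a line $y(t)=y_0+vt$, where $y_0$ may depend on $X(0)$. Put

$$
x_i=X_i-y(t),\qquad \langle f\rangle=\sum_{i=1}^N f(x_i).
$$

Let $\mathcal G$ be the space-time generator of $X$, and define

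$$
\mathcal Df(x)=b\big(f(x+1)-f(x)\big)+d\big(f(x-1)-f(x)\big)-vf'(x)+sxf(x).
$$

Since $u^+-(-u)^+=u$, selection contributes $s\sum_i(X_i-m)f(x_i)$ to the drift of $\langle f\rangle$. Resampling contributes nothing. Hence

$$
\mathcal G\langle f_t\rangle=\langle(\partial_t+\mathcal D)f_t\rangle+s(y-m)\langle f_t\rangle. \tag{2.3}
$$

Our test functions are locally Lipschitz, and statements involving derivatives hold for almost every time. If $U\ge0$ and $\mathcal GU\le kU$ before a stopping time $\sigma$, then $U(t\wedge\sigma)\exp(-\int_0^{t\wedge\sigma}k)$ is a nonnegative local supermartingale, and hence a supermartingale.

Set

$$
\phi(\eta)=b(e^\eta-1)+d(e^{-\eta}-1),\qquad \Phi(\eta)=\int_0^\eta\phi(u)\,du .
$$

If $\eta(t)$ decreases at rate $s$, then

$$
(\partial_t+\mathcal D)e^{\eta(t)x}=\big(\phi(\eta)-v\eta\big)e^{\eta(t)x}. \tag{2.4}
$$

This is the usual way of solving the infinite population equations by Laplace transforms; see, for example, Fisher (2013).

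The letters $c$ and $C$ denote positive constants that depend only on $s,\mu,q$ and may change from line to line. For large $v$ we put

$$
\theta=\log\frac vb,\qquad \tau=\frac\theta s,\qquad \ell=\Big(\frac v{2s}\Big)^{1/3},\qquad I=v(\theta-1),\qquad \lambda=sa\ell,
$$

and $\gamma(\eta)=I+\lambda+\phi(\eta)-v\eta$. We have $be^\eta-v\eta\ge-I$ for all $\eta$, and $\Phi(\theta)=v+O(\theta)$. It follows that, for large $v$,

$$
0\le\gamma\le Cv\theta\ \text{ on }[0,\theta],\qquad \gamma(\theta)\le\lambda,\qquad \int_0^\tau\gamma(\theta-st)\,dt=F(v)+O(\theta). \tag{2.5}
$$

## 3. A nonrigorous argument

This section only motivates the result and is not used in the proofs.

Suppose that the mean moves at speed $v$ and that the front is $K$ ahead of it. Individuals at the front multiply at rate $sK$. To keep up with the front, a lineage must gain mutations at rate $v$ rather than $b$. This has a large deviation cost of about $I$ per unit time.

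Such a lineage fluctuates with variance $v$ per unit time. It cannot pass the front, and it loses growth rate $s|x|$ when it is $|x|$ behind. The principal eigenvalue of $\frac v2\partial_x^2+sx$ on $(-\infty,0)$, with absorption at zero, is $-\lambda$. The front is therefore in balance when $sK=I+\lambda$.

By (2.4), an individual at the front has on average

$$
\exp\{stK+\Phi(st)/s-svt^2/2\}
$$

descendants at time $t$. The lineages that dominate this expectation start with speed about $be^{st}$, so they stay behind the front as long as $t\le\tau$. At $t=\tau$ the descendants make up a substantial part of the population. This gives

$$
\log N\approx\theta K+\frac{\Phi(\theta)-v\theta^2/2}{s}\approx F(v).
$$

## 4. The speed of the stationary wave

We first state the three lemmas. The first says that, for suitable ratios, the noise can only lower the drift. It holds for every $N$ and every $v\ge0$.

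**Lemma 4.1.** *Let $\eta(t)=s(t_1-t)$ for $0\le t\le t_1$, let $f_t$ be positive, and put*

$$
Q=\frac{\langle f_t\rangle}{\langle e^{\eta(t)x}\rangle}.
$$

*At any time and state at which $f_t(x+1)\ge e^{\eta(t)}f_t(x)$ for all $x\le\max_ix_i$,*

$$
\mathcal GQ\le\left(\frac{\langle(\partial_t+\mathcal D)f_t\rangle}{\langle f_t\rangle}-\phi(\eta)+v\eta\right)Q .
$$

The next two lemmas supply the test functions. They hold for all sufficiently large $v$, uniformly in $N$.

**Lemma 4.2.** *There are functions $f_t$ on $(-\infty,1]$, for $0\le t\le\tau$, and a function $\varepsilon\ge0$ with $\int_0^\tau\varepsilon(t)\,dt\le C\theta$, such that:*

(a) $v^{-1}e^{\theta x}\le f_t(x)\le2e^{\theta x}$ *for $x\le1$;*

(b) $f_t(x+1)\ge e^{\theta-st}f_t(x)$ *for $x\le0$;*

(c) $(\partial_t+\mathcal D)f_t(x)\le(\varepsilon(t)-I-\lambda)f_t(x)$ *for $x\le0$.*

**Lemma 4.3.** *Put $p=1+v^{-3}$ and $R=v^4$. There are a number $\kappa=I+\lambda+O(1)$ and a nondecreasing Lipschitz function $w\ge0$, equal to a constant $w_\infty$ on $[0,\infty)$, with the following properties. Write $Z=\langle w\rangle$.*

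(a) $w(x)\le\min(e^{\theta x},1)$ *for all $x$, and* $w(x)\ge v^{-2}\min(e^{\theta x},1)$ *for $x\ge-(a+1)\ell$.*

(b) *When $Z\ge R$, we have* $\mathcal G(Z^{-p})\le\big(\kappa-s(y-m)^+\big)Z^{-p}$.

(c) *Suppose that $g_t$ is positive, nondecreasing in $x$, and at least $w/w_\infty$. When $Z\ge R$,*

$$
\mathcal G\big(\langle g_t\rangle Z^{-p}\big)\le Z^{-p}\big\langle(\partial_t+\mathcal D+\kappa)g_t-sx^+\big\rangle .
$$

Lemma 4.1 alone gives a bound for every population size.

**Proposition 4.4.** *For every $N$ and every $\xi>0$,*

$$
v_N\le\frac2{\xi^2}\big(s\log N+\xi\phi(\xi)-\Phi(\xi)\big).
$$

*Proof.* Apply Lemma 4.1 with $y\equiv0$, $f(x)=e^{\xi x}$ and $t_1=\xi/s$. Then $Q(0)=1$ and $Q(t_1)\ge e^{\xi M(t_1)}/N$, while $\langle\mathcal Df\rangle\le(\phi(\xi)+sM)\langle f\rangle$. Hence

$$
\mathbb E^\pi\exp\left\{\xi M(t_1)-s\int_0^{t_1}M(t)\,dt-\log N-\frac{\xi\phi(\xi)-\Phi(\xi)}s\right\}\le1 .
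$$

By (2.2), the first two terms in the exponent together have expectation $v_N\xi^2/(2s)$. Jensen's inequality completes the proof. ∎

For example, if $d>b$, the choice $\xi=\frac12\log(d/b)$ shows that $v_N<0$ whenever $s\log N<d-b-\sqrt{bd}\,\log(d/b)$. Below this population size, Muller's ratchet is not overcome.

The main theorem rests on two matching estimates.

**Proposition 4.5.** *There is a constant $C_1$ such that, if $v$ is sufficiently large and $\log N\le F(v)-C_1\theta$, then $v_N\le v+2/v$.*

**Proposition 4.6.** *There is a constant $C_2$ such that, if $v$ is sufficiently large and $F(v)+C_2\theta\le\log N\le2F(v)$, then $v_N\ge v-1/v$.*

**Theorem 4.7.** *Fix $s>0$, $\mu>0$ and $q\in(0,1]$. Let $V_N$ be the largest solution of $F(V_N)=\log N$, with $F$ as in (1.1). Then, for all sufficiently large $N$,*

$$
|v_N-V_N|\le\frac{C}{\log\log N}.
$$

*In particular,*

$$
v_N=\frac{2s\log N}{(\log\log N)^2}\left(1+O\Big(\frac{\log\log\log N}{\log\log N}\Big)\right).
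$$

*Proof.* Taking logarithms in $F(V_N)=\log N$ gives

$$
\log V_N=\log\log N+O(\log\log\log N).
$$

Substituting this into (1.1) gives the stated expansion for $V_N$. Next, $F'(v)=(1+o(1))\theta^2/(2s)$ as $v\to\infty$. So for $v=V_N\pm C_3/\log\log N$ we have

$$
F(v)-\log N=\pm(1+o(1))\frac{C_3\theta}{2s}.
$$

Choose $C_3>2s\max(C_1,C_2)$. Apply Proposition 4.5 with the upper sign and Proposition 4.6 with the lower sign. ∎

**Remark 4.8.** We do not identify a term of order $1/\log\log N$. That would require finer information on the few fittest individuals than our test functions provide.

It remains to prove the two propositions. For the first, we show that a population which has stayed below the line for time $\tau$ is very unlikely to cross it.

*Proof of Proposition 4.5.* Take $y_0=M(0)+v^3$ and $T=v^4$, and let

$$
\sigma=\inf\{t:M(t)>y(t)\}.
$$

Note that $\log N\le v^2$.

*Step 1: crossing after time $\tau$.* We claim that, if $C_1$ is large enough,

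$$
\mathbb P^\pi(t_1-1/v<\sigma\le t_1)\le v^{-15}\qquad\text{for all }t_1\ge\tau. \tag{4.1}
$$

By the Markov property at time $t_1-\tau$, it suffices to treat $t_1=\tau$ and an arbitrary initial state with all $x_i\le0$.

Form $Q$ with the functions $f_t$ of Lemma 4.2 and $\eta(t)=\theta-st$. By Lemmas 4.1 and 4.2,

$$
Q(t\wedge\sigma)\exp\int_0^{t\wedge\sigma}\big(\gamma(\theta-su)-\varepsilon(u)\big)\,du,\qquad 0\le t\le\tau,
$$

is a supermartingale with initial value at most $2$.

Suppose that $\tau-1/v<\sigma\le\tau$. The crossing is caused by a beneficial mutation, so $0<\max_ix_i\le1$ at time $\sigma$. Since $\eta(\sigma)\le s/v$, Lemma 4.2(a) gives

$$
Q(\sigma)\ge\frac{1}{vNe^{s/v}}.
$$

By (2.5), the integral up to $\sigma$ is at least $F(v)-C\theta$. The probability in (4.1) is therefore at most $Ne^{-F(v)+C\theta}$, which proves the claim.

*Step 2: a crude bound on the maximum.* Apply Lemma 4.1 once more, this time in the frame $y\equiv0$, with $t_1=1$ and $f_t(x)=e^{(1+\eta(t))x}$. By (2.4), $\mathcal GQ\le CQ$. Also $e^M/N\le Q\le e^M$. The maximal inequality for supermartingales gives, from any initial state,

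$$
\mathbb P\Big(\sup_{t\le1}M(t)-M(0)\ge\log N+C+u\Big)\le e^{-u},\qquad u\ge0 .
$$

Applying this on successive unit intervals, we obtain

$$
\mathbb P^\pi(\sigma\le\tau)\le v^{-10},\qquad \big\|(M(T)-M(0))^+\big\|_2\le CTv^2 .
$$

*Step 3: conclusion.* Cover $(\tau,T]$ by at most $v^5+1$ intervals of length $1/v$. Steps 1 and 2 give $\mathbb P^\pi(\sigma\le T)\le3v^{-10}$. On $\{\sigma>T\}$ we have $M(T)-M(0)\le vT+v^3$. By (2.2) and the Cauchy–Schwarz inequality,

$$
v_NT\le vT+v^3+CTv^{-3}.
$$

Divide by $T=v^4$. ∎

For the lower bound, $Z$ measures the part of the population that is near or above the line. We show that, as long as $Z$ has not fallen below $R$, the ratio $N/Z$ is unlikely to exceed $e^{F(v)+C\theta}$. When $N$ is larger than this, $Z$ is pushed back up.

*Proof of Proposition 4.6.* Put $t_*=v+\tau$ and $T=v^4$, and take

$$
y_0=m(0)-\sqrt{2c_2(0)}-vt_*,\qquad \sigma=\inf\{t:Z(t)<R\}.
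$$

Our hypothesis implies that $\log N$ is of order $v\theta^2$.

*Step 1: the initial period.* By Chebyshev's inequality, at least $N/2$ individuals start at or above $y(t_*)$. In particular $Z(0)\ge Nv^{-2}/2>R$.

As in Yu, Etheridge and Cuthbertson (2010), we count those among them that have no deleterious mutation and are not replaced by resampling during $[0,t_*]$. Their types cannot decrease. Their number dominates a binomial variable with mean at least

$$
\tfrac12Ne^{-(1+d)t_*}\ge\sqrt N .
$$

With probability at least $1-4N^{-1/2}$ there are at least $\sqrt N/2$ of them, and each contributes $w_\infty\ge v^{-2}$ to $Z$ throughout $[0,t_*]$. Therefore

$$
\mathbb P^\pi(\sigma\le t_*)\le4N^{-1/2}. \tag{4.2}
$$

*Step 2: comparing $Z$ with $N$.* We claim that

$$
\mathbb E^\pi\big[Z(t_1)^{-p};\,\sigma>t_1\big]\le\frac{e^{F(v)+C\theta}}N\qquad\text{for all }t_1\ge t_*. \tag{4.3}
$$

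By the Markov property, it suffices to treat $t_1=t_*$ and an arbitrary initial state with $Z(0)\ge R$. Define

$$
\eta(t)=\min\{\theta,s(t_*-t)\},\qquad g_t(x)=\min\{e^{\eta(t)(x+3)},1\},\qquad U=\langle g_t\rangle Z^{-p}.
$$

For $x<-3$, Lemma 4.3(a) gives $w/w_\infty\le v^2e^{\theta x}\le g_t$. For $x\ge-3$ the bound $w/w_\infty\le g_t$ is trivial. So Lemma 4.3(c) applies, and before $\sigma$,

$$
\mathcal GU\le Z^{-p}\langle H_t\rangle,\qquad H_t=(\partial_t+\mathcal D+\kappa)g_t-sx^+ .
$$

We bound $H_t$ by using $g_t\le1$, with equality for $x\ge-3$, and $g_t\le e^{\eta(x+3)}$, with equality for $x\le-3$. This gives

$$
H_t(x)\le
\begin{cases}
\kappa, & x>-3,\\[2pt]
\big(\gamma(\eta)+C+sx+\eta'(t)(x+3)\big)g_t(x), & x<-3 .
\end{cases}
$$

First let $t<v$, so that $\eta=\theta$ and $\eta'=0$. For $x\le-(a+1)\ell$, the coefficient in the second line is at most $\lambda+C+sx\le-s\ell/2$. For $x\ge-(a+1)\ell$, Lemma 4.3(a) gives $g_t\le v^6w$. Thus $H_t\le-\frac12s\ell g_t+v^8w$ everywhere. As $Z^{1-p}\le1$,

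$$
\mathcal GU\le-\tfrac12s\ell\,U+v^8 .
$$

Since $U(0)\le N$ and $\log N\le s\ell v/2$, it follows that

$$
\mathbb E[U(v);\sigma>v]\le Ne^{-s\ell v/2}+v^8\le2v^8 .
$$

Now let $v<t<t_*$, so that $\eta'=-s$. The coefficient in the second line is at most $\gamma(\eta)+C$. For $x>-3$ we have $\kappa\le v^8w(x)$. Since $\gamma\ge0$,

$$
\mathcal GU\le(\gamma(\eta)+C)U+v^8 .
$$

Integrating and using (2.5), we obtain

$$
\mathbb E[U(t_*);\sigma>t_*]\le(2+\tau)v^8e^{F(v)+C\theta}.
$$

At time $t_*$ we have $g_t\equiv1$, and so $U=NZ^{-p}$. This proves (4.3).

*Step 3: the population keeps up with the line.* By Lemma 4.3(b), $Z(t\wedge\sigma)^{-p}e^{-\kappa(t\wedge\sigma)}$ is a supermartingale. Also $Z(\sigma)\le R$ and $\kappa/v\le C\theta$. So for $t_1\ge t_*$, (4.3) gives

$$
\mathbb P^\pi(t_1<\sigma\le t_1+1/v)\le R^pe^{\kappa/v}\,\frac{e^{F(v)+C\theta}}N\le v^{-15},
$$

provided that $C_2$ is large enough. Together with (4.2), this shows that $\mathbb P^\pi(\sigma\le T)\le3v^{-10}$.

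Lemma 4.3(b) also shows that

$$
Z(t\wedge\sigma)^{-p}\exp\int_0^{t\wedge\sigma}\big(s(y-m)-\kappa\big)\,du
$$

is a supermartingale with initial value at most one. Since $Z\le N$, the probability that $\sigma>T$ and the integral up to $T$ exceeds $p\log N+v$ is at most $e^{-v}$. Hence there is an event $G$, with $\mathbb P^\pi(G^c)\le4v^{-10}$, on which $\int_0^T(y-m)\,dt\le v^2T$. On $G$,

$$
J:=\int_0^T\big(m(t)-m(0)\big)\,dt\ \ge\ \frac{vT^2}2-T\Big(\sqrt{2c_2(0)}+Cv^2\Big). \tag{4.4}
$$

*Step 4: taking expectations.* By (2.1) and Proposition 4.4 with $\xi=1$,

$$
\mathbb E^\pi[c_2]\le C\log N\le v^2 .
$$

Selection and beneficial mutations only increase $m$. Therefore

$$
m(t)-m(0)\ge-\frac{D(t)}N+\mathcal R(t),
$$

where $D(t)$ counts the deleterious mutations and $\mathcal R$ is the martingale of the changes in $m$ due to resampling. The variable $D(t)$ is Poisson with mean $dNt$, and

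$$
\mathbb E^\pi[\mathcal R(t)^2]=\frac{2t}{N}\,\mathbb E^\pi[c_2]\le t .
$$

So the negative part of $J$ has $L^2$ norm at most $CT^2$. We use (4.4) on $G$ and the Cauchy–Schwarz inequality on $G^c$. By (2.1),

$$
\frac{v_NT^2}2=\mathbb E^\pi[J]\ge(1-4v^{-10})\frac{vT^2}2-CTv^2-CT^2v^{-5}.
$$

Thus $v_N\ge v-Cv^{-2}\ge v-1/v$. ∎

## 5. Proofs of the supporting lemmas

*Proof of Lemma 4.1.* Fix the time and the state. Write $g(x)=e^{\eta x}$ and

$$
\rho_i=\frac{f(x_i)}{\langle f\rangle},\qquad r_i=\frac{g(x_i)}{\langle g\rangle}.
$$

Both families sum to one, and by hypothesis $\rho_i/r_i$ is a nondecreasing function of $x_i$. Hence

$$
\sum_ik_i(\rho_i-r_i)\ge0\quad\text{whenever $k_i$ is a nondecreasing function of $x_i$.} \tag{5.1}
$$

Suppose that a jump multiplies $\langle f\rangle$ by $1+\alpha$ and $\langle g\rangle$ by $1+\beta$. It changes $Q$ by

$$
Q\big[(\alpha-\beta)-\chi(\beta)(\alpha-\beta)\big],\qquad \chi(\beta)=\frac\beta{1+\beta}.
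$$

The terms $\alpha-\beta$, together with the time derivative, contribute

$$
Q\left(\frac{\mathcal G\langle f\rangle}{\langle f\rangle}-\frac{\mathcal G\langle g\rangle}{\langle g\rangle}\right).
$$

By (2.3) and (2.4), this is the right-hand side of the lemma. It remains to show that the sum of $\chi(\beta)(\alpha-\beta)$ over all jumps, weighted by their rates, is nonnegative. Note that $\chi$ is increasing and has the sign of its argument.

For a beneficial mutation of individual $i$, we have $\beta=(e^\eta-1)r_i$ and $\alpha\ge(e^\eta-1)\rho_i$. Therefore

$$
\chi(\beta)(\alpha-\beta)\ge(e^\eta-1)\chi(\beta)(\rho_i-r_i),
$$

and (5.1) applies with $k_i=\chi(\beta)$.

For a deleterious mutation, we have $\beta=-(1-e^{-\eta})r_i$ and $\alpha\le-(1-e^{-\eta})\rho_i$. Therefore

$$
\chi(\beta)(\alpha-\beta)\ge(1-e^{-\eta})|\chi(\beta)|(\rho_i-r_i),
$$

and (5.1) applies with $k_i=|\chi(\beta)|$.

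Finally, $i$ replaces $j$ at total rate $\omega(x_i-x_j)$, where $\omega(u)=(1+su^+)/N$. For this jump $\alpha=\rho_i-\rho_j$ and $\beta=r_i-r_j$. The weighted sum over all pairs is $\sum_ik_i(\rho_i-r_i)$, with

$$
k_i=\sum_j\Big[\omega(x_i-x_j)\chi(r_i-r_j)-\omega(x_j-x_i)\chi(r_j-r_i)\Big].
$$

The first product is nondecreasing in $x_i$. Indeed, $\omega$ is constant for $x_i\le x_j$, and both factors are nonnegative and nondecreasing for $x_i\ge x_j$. In the same way, the second product is nonincreasing in $x_i$. So (5.1) applies again. ∎

Both test functions are built from an approximate eigenfunction of the operator

$$
\mathcal Kh(x)=v\big(h(x+1)-h(x)-h'(x)\big)+(sx+\lambda)h(x).
$$

Since $be^\theta=v$, this operator is related to $\mathcal D$ by

$$
e^{-\theta x}(\mathcal D+I+\lambda)(e^{\theta x}h)=\mathcal Kh(x)+\frac{bd}v\,h(x-1)-\mu h(x). \tag{5.2}
$$

We use the following standard facts about the Airy function; see Olver (1974), Chapter 11. It satisfies $\mathrm{Ai}''(z)=z\,\mathrm{Ai}(z)$ and $\mathrm{Ai}'(-a)>0$, and $0<\mathrm{Ai}<0.54$ on $(-a,\infty)$. For $z\ge0$,

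$$
c\sqrt{1+z}\le-\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)}\le C\sqrt{1+z},\qquad \mathrm{Ai}(z)\le Ce^{-\frac23z^{3/2}}. \tag{5.3}
$$

Define

$$
\psi(x)=\Psi(z),\qquad z=-a-\frac x\ell,\qquad \Psi(z)=\Big(1+\frac{z^2}{12\ell}\Big)\mathrm{Ai}(z).
$$

The first factor of $\Psi$ compensates for the third order term in the expansion of $\mathcal K$.

**Lemma 5.1.** *The following hold for all sufficiently large $v$.*

(a) *We have $0<\psi\le1$ on $(-\infty,0)$, and $\psi\le v^{-2}$ on $(-\infty,-(a+\theta)\ell]$. For nonzero $x\in[-(a+1)\ell,1]$, we have $c\le-\ell\psi(x)/x\le C$.*

(b) *We have $\psi'\le C\theta\ell^{-1}(\psi+v^{-2})$ on $(-\infty,0)$. Moreover, $\psi'\ge0$ on $(-\infty,-a\ell]$, and $\psi'(x)\ge-C\psi(x)/|x|$ on $[-a\ell,0)$.*

(c) *We have $|\mathcal K\psi|\le C(\psi+v^{-2})$ on $(-\infty,-\frac12]$, and $|\mathcal K\psi|\le C/\ell$ on $[-\frac12,0]$.*

*Proof.* By (5.3), any fixed polynomial times $\mathrm{Ai}$ or $\mathrm{Ai}'$ is at most $v^{-2}$ in absolute value for $z\ge\theta-1$, once $v$ is large. This fact and the simplicity of the zero at $-a$ give (a).

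On $[-a\ell,0)$ we have $|\psi'|\le C/\ell$ and $\psi\ge c|x|/\ell$. Also $\psi'<0$ on $[-c\ell,0)$ for a small constant $c$. This proves (b) in that range. For $z\ge0$,

$$
\frac{\Psi'(z)}{\Psi(z)}=\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)}+\frac{2z}{12\ell+z^2},
$$

and the last term lies in $[0,\ell^{-1/2}]$. The rest of (b) follows from (5.3), treating $z\le\theta$ and $z\ge\theta$ separately.

For (c), we use $v=2s\ell^3$ and $sx+\lambda=-s\ell z$. Taylor's formula gives

$$
\mathcal K\psi=s\ell(\Psi''-z\Psi)-\frac s3\Psi'''+\frac s{12\ell}\Psi''''(\zeta)
$$

for some $\zeta\in[z-1/\ell,z]$. The Airy equation gives

$$
\ell(\Psi''-z\Psi)=\tfrac16\mathrm{Ai}+\tfrac13z\,\mathrm{Ai}',\qquad \mathrm{Ai}'''=\mathrm{Ai}+z\,\mathrm{Ai}' .
$$

The terms in $z\,\mathrm{Ai}'$ cancel, leaving

$$
\mathcal K\psi=-\frac s6\mathrm{Ai}(z)+O\left(\frac{(1+|z|)^4}{\ell}\sup_{|\zeta-z|\le1/\ell}\big(|\mathrm{Ai}(\zeta)|+|\mathrm{Ai}'(\zeta)|\big)\right).
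$$

For $-a\le z\le1$ the remainder is $O(1/\ell)$, which by (a) is $O(\psi)$ when $x\le-\frac12$. For $1\le z\le\theta$ it is $O(\theta^5\ell^{-1}\mathrm{Ai}(z))=O(\psi)$. For $z\ge\theta$ it is $O(v^{-2})$. ∎

Put $\overline\psi=\psi+1/v$ and $\underline\psi=\psi-1/v$. We claim that, for $x\le-\frac12$,

$$
\mathcal K\overline\psi\le C\overline\psi,\qquad\text{and}\qquad \mathcal K\underline\psi\ge-C\underline\psi+\frac1v\quad\text{wherever }\underline\psi>0. \tag{5.4}
$$

To see this, note that $\mathcal K$ maps the constant $1/v$ to $(sx+\lambda)/v$. On $[-(a+1)\ell,-\frac12]$ this is $O(\ell^{-2})$, while $\underline\psi\ge c/\ell$. To the left of that interval it is at most $-s\ell/v$, which absorbs any error of order $1/v$. In both cases (5.4) follows from Lemma 5.1(c).

*Proof of Lemma 4.2.* For a constant $B$ to be chosen, let

$$
h(t)=1+\min\{a\ell,B/t\},\qquad f_t(x)=e^{\theta x}\,\overline\psi(x-h(t)).
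$$

If $x\le1$, then $x-h(t)<0$. So (a) follows from Lemma 5.1(a).

If $u\le1-h(t)$, then either $u\le-a\ell$ or $-a\ell<u\le-B/t$. In both cases Lemma 5.1(b) gives

$$
(\log\overline\psi)'(u)\ge-Ct/B .
$$

Choose $B$ so that the right-hand side equals $-st$. Integrating over $[x-h(t),x+1-h(t)]$ gives (b).

For (c), let $x\le0$, so that $x-h(t)\le-1$. The shift by $h(t)$ adds $sh(t)$ to the potential in $\mathcal K$. The middle term on the right of (5.2) is at most $C/v\le C\overline\psi$. Hence (5.4) gives

$$
(\mathcal D+I+\lambda)f_t\le(C+sh(t))f_t .
$$

Since $h$ is nonincreasing, the upper bound in Lemma 5.1(b) gives $\partial_tf_t\le C\theta\ell^{-1}|h'(t)|f_t$. So (c) holds with

$$
\varepsilon(t)=C+sh(t)+C\theta\ell^{-1}|h'(t)| .
$$

Finally, $\int_0^\tau|h'|\le a\ell$ and $\int_0^\tau h\le\tau+B+B\log(a\ell\tau/B)\le C\theta$. ∎

*Proof of Lemma 4.3.* Let $\tilde w(x)=e^{\theta x}\underline\psi(x)$ and

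$$
w(x)=\sup_{u\le\min(x,0)}\tilde w(u)^+ .
$$

This function is nondecreasing, Lipschitz, and constant on $[0,\infty)$. By Lemma 5.1(a), it vanishes for $x\le-(a+\theta)\ell$ and satisfies the upper bound in (a). For the lower bound, we have $w(x)\ge ce^{\theta x}/\ell$ on $[-(a+1)\ell,-1]$, and $w(x)\ge w(-1)\ge v^{-2}$ for $x\ge-1$.

Write $x^-=\max(-x,0)$. We next show that, for almost every $x$,

$$
\frac bp\big(w(x+1)-w(x)\big)-vw'(x)\ge(sx^--I-\lambda-C)\,w(x). \tag{5.5}
$$

At a point of differentiability there are two possibilities.

The first is that $w'(x)=0$. Then the left side of (5.5) is nonnegative. The right side is nonpositive, because $sx^-\le I$ on the support of $w$.

The second is that $x<0$, $w(x)=\tilde w(x)>0$ and $w'(x)=\tilde w'(x)$. Since $\tilde w<0$ on $[0,1]$, we have $w(x+1)\ge\tilde w(x+1)^+$. Also $v(1-1/p)\le v^{-2}$ and $\underline\psi\le1$. Therefore

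$$
\begin{aligned}
&e^{-\theta x}\Big[\frac bp\big(w(x+1)-w(x)\big)-vw'(x)+(sx+I+\lambda)w(x)\Big]\\
&\qquad\ge\mathcal K\underline\psi(x)+v\big(\underline\psi(x+1)\big)^--b\underline\psi(x)-v^{-2}.
\end{aligned}
$$

For $x\le-\frac12$, the right side is at least $-C\underline\psi(x)$ by (5.4). For $-\frac12<x<0$, it is positive, because by Lemma 5.1 its second term is at least $cv/\ell$ and the others are $O(1/\ell)$. This proves (5.5).

Now let $g_t$ be any positive function that is nondecreasing in $x$. Put $S=\langle g_t\rangle$ and $U=SZ^{-p}$, and suppose that $Z\ge R$. A jump multiplies $S$ by $1+\alpha$ and $Z$ by $1+\beta$, with $|\beta|\le1/R$. Since $g_t$ and $w$ are both nondecreasing, $\alpha\beta\ge0$. The relative change in $U$ is therefore

$$
(1+\alpha)(1+\beta)^{-p}-1\le\alpha+(1+\beta)^{-p}-1\le\alpha-p\beta+\frac{4|\beta|}R .
$$

For selection and beneficial mutations we have $\beta\ge0$. As $p-4/R\ge1$, the last expression is then at most $\alpha-\beta$.

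For deleterious mutations, the sum of $|\beta|$ weighted by the rates is at most $d$. For resampling it is at most $2$. Apart from their terms $\alpha$, these two mechanisms contribute at most $C$ to $\mathcal GU/U$.

The contribution of selection to $\mathcal GZ/Z$ is

$$
\Gamma_0=\frac{s\langle xw\rangle}Z+s(y-m).
$$

It is nonnegative, because selection never decreases $Z$. Adding the time derivative, we obtain

$$
\frac{\mathcal GU}U\le\frac{\mathcal GS}S-\Gamma_0-\frac pZ\Big\langle\frac bp\big(w(\cdot+1)-w\big)-vw'\Big\rangle+C .
$$

By (5.5) and the bound $(p-1)(I+\lambda+C)\le1$, this yields

$$
\frac{\mathcal GU}U\le\frac{\mathcal GS}S+\kappa-\Gamma, \tag{5.6}
$$

where $\kappa=I+\lambda+C$ and

$$
\Gamma=\Gamma_0+\frac{s\langle x^-w\rangle}Z=\frac{s\langle x^+w\rangle}Z+s(y-m).
$$

The two expressions for $\Gamma$ show that $\Gamma\ge s(y-m)^+$. Taking $g_t\equiv1$, for which $S=N$ and $\mathcal GS=0$, proves (b).

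For (c), substitute (2.3) into (5.6). The terms $s(y-m)$ cancel, and we are left with

$$
\mathcal GU\le Z^{-p}\left(\langle(\partial_t+\mathcal D+\kappa)g_t\rangle-\frac{sS\langle x^+w\rangle}Z\right).
$$

We have $\langle x^+w\rangle=w_\infty\langle x^+\rangle$, and the assumption $g_t\ge w/w_\infty$ gives $Sw_\infty\ge Z$. This proves (c). ∎
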